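\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\iu{\sqrt{-1}}
\def\pbp{\partial\bar\partial}
\def\CP{\mathbb C\mathrm P}
\def\C{\mathbb C}

\begin{document}
\title[Complete extensions of extremal K\"ahler submanifolds]
{A short proof that extremal K\"ahler submanifolds have complete extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chao Li proved that the maximal analytic continuation of an extremal K\"ahler
submanifold of a complex projective space is complete. We give a short proof
which needs no curvature bound, no a priori estimate and no rigidity theorem.
The same proof works in every complete real-analytic K\"ahler manifold.
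\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Following Calabi (\cite{Cal82}), one calls a K\"ahler metric extremal when the
$(1,0)$-part of the gradient of its scalar curvature is a holomorphic vector
field. This is a local condition, and it holds for all metrics of constant
scalar curvature. By an extremal submanifold of a K\"ahler manifold we mean a
complex submanifold, not necessarily closed, whose induced metric satisfies it.

The theory of K\"ahler submanifolds of complex space forms goes back to Bochner
(\cite{Boc47}) and Calabi (\cite{Cal53}). The problem of classifying the extremal
ones was taken up by Loi, Salis and Zuddas (\cite{LSZ21}). To apply global methods
to this local problem, one first has to continue a small piece of submanifold to a
complete one. Hulin (\cite{Hul96}) did so for Einstein submanifolds of
$(\CP^N,\omega_{FS})$; see \cite{Sal26} for a recent application. Li
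(\cite{Li23}) then treated extremal submanifolds, using the following notion of
maximal continuation.

\begin{defn}[{\cite[Definition 1.1]{Li23}}]
Let $\phi:M\to M_0$ be a holomorphic immersion of complex manifolds, where $M$ is
connected and has dimension $n$. We call $(M,\phi)$ a \emph{leaf pair} if it has
this lifting property:
\begin{itemize}
\item[$(\star)$] whenever a holomorphic immersion $\phi_1:M_1\to M_0$ of a
connected $n$-dimensional complex manifold sends some nonempty open set into
$\phi(M)$, it factors as $\phi_1=\phi\circ\rho$ for exactly one holomorphic map
$\rho:M_1\to M$.
\end{itemize}
If moreover $\phi(M)$ contains a connected $n$-dimensional complex submanifold $S$
of $M_0$, we call $(M,\phi)$ the \emph{leaf extension} of $S$.
\end{defn}

Leaf extensions are constructed by analytic continuation of germs, with no
reference to a metric (\cite[Section 3]{Li23}). We shall use only their defining
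property $(\star)$. Our purpose is to give a simpler proof of the main theorem of
\cite{Li23}.

\begin{thm}[{\cite[Theorem 1.3]{Li23}}]\label{main}
If $S$ is a connected extremal submanifold of $(\CP^N,\omega_{FS})$ with leaf
extension $(M,\phi)$, then the metric $\phi^*\omega_{FS}$ on $M$ is complete.
\end{thm}

The argument uses nothing about $\omega_{FS}$ except that it is complete and
real-analytic. It therefore proves the following more general statement, which we
have not found in the literature.

\begin{thm}\label{general}
Let $(M_0,\omega_0)$ be a complete real-analytic K\"ahler manifold. If $S$ is a
connected extremal submanifold of $M_0$ with leaf extension $(M,\phi)$, then the
metric $\phi^*\omega_0$ on $M$ is complete.
\end{thm}

From \cite{Li23} we keep the plan of writing $M$ locally as the graph of a map $f$,
finding a system $D^2f=P(z,f,Df)$, continuing $f$, and lifting the result by
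$(\star)$. Li carries out this plan at each point of $M$, so the radius of
continuation has to be estimated uniformly. His proof represents the scalar
curvature by a Hermitian matrix, expands it in squares of determinants, and applies
Calabi-type rigidity twice. It then establishes a growth estimate for $(f,Df)$ and
glues local flows (\cite[Lemmas 2.6, 4.1, 4.3, 4.5, 4.7 and Proposition 2.7]{Li23}).

We avoid these steps by working in a single chart, centered at the limit in $M_0$
of a Cauchy sequence of $M$ and adapted to a limit of its tangent planes. Freezing
the antiholomorphic variable at a point $q$ turns the extremal equation into an
equation which is \emph{linear} in $D^2f$. At the limiting point and tangent plane,
its linear part is just the Hermitian product with $D^2f(q)$. Finitely many of these
equations therefore determine $D^2f$, because a Gram matrix is invertible. The local
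existence theorem for ordinary differential equations finishes the proof.

Several of the devices are borrowed. Treating $z$ and $\bar z$ as independent
variables in a K\"ahler potential is the method of \cite{Cal53}. Freezing one of
them to obtain an extension is familiar from the theory of Segre varieties and of
holomorphic isometries (see \cite{DF78,Mok12}). Evaluating at finitely many points
whose images form a basis is a standard step in proofs of Calabi rigidity, as in
\cite[Lemma 2.6]{Li23}. Lemma \ref{abreu} is a holomorphic analogue of Abreu's
description of extremal toric metrics (\cite[Theorem 4.1]{Abr98}).

Section \ref{prel} fixes the notation. In Section \ref{proof} we state two lemmas,
deduce the theorems from them, and then prove the lemmas.

\section{Preliminaries}\label{prel}

\subsection{Conventions}
Throughout, $N=\dim M_0$ and $1\le n\le N$. A dot denotes the complex bilinear
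product $x\cdot x'=\sum x^\alpha x'^\alpha$. The scalar curvature of
$\omega=\frac{\iu}{2}\sum g_{i\bar j}\,dz^i\wedge d\bar z^j$ is
\[
R(\omega)=-4\sum_{k,l}g^{k\bar l}\,
\frac{\partial^2\log\det(g_{i\bar j})}{\partial z^k\partial\bar z^l}.
\]
Besides the identity theorem, we use three textbook facts.
\begin{itemize}
\item[(A)] A germ at $(z_0,\bar z_0)$ of a holomorphic function of $(z,\zeta)$ is
zero if it vanishes on $\{\zeta=\bar z\}$.
\item[(B)] In a connected complex manifold, the complement of a proper analytic
subset is connected.
\item[(C)] For a holomorphic ordinary differential equation depending
holomorphically on parameters, the initial values and parameters for which the
solution exists on $[0,1]$ form an open set. The value of the solution at time $1$
is holomorphic on this set.
\end{itemize}

\subsection{Bochner coordinates}
Every point $o$ of a real-analytic K\"ahler manifold $(M_0,\omega_0)$ is the origin
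of a holomorphic chart $x$, with image a ball $B\subset\C^N$ centered at $0$, in
which
\begin{equation}\label{bochner}
\omega_0=\tfrac{\iu}{2}\pbp\,\Phi(x,\bar x),\qquad
\Phi(x,x')=x\cdot x'+\sum_{|I|,|K|\ge2}a_{IK}\,x^Ix'^K,
\end{equation}
with $\Phi$ holomorphic on $B\times B$ (\cite[page 181]{Boc47}). For Theorem
\ref{main} this result is not needed: move $o$ to $[1,0,\dots,0]$ by a unitary
transformation, and take the unit ball of the affine chart with
$\Phi(x,x')=\log(1+x\cdot x')$.

We identify $B$ with its preimage in $M_0$. Since $\omega_0$ agrees with the
Euclidean form at $0$, we may shrink $B$ so that
\begin{equation}\label{lower}
\omega_0\ge\tfrac14\,\omega_{eucl}\quad\text{on }B.
\end{equation}
A unitary change of $x$ preserves both the form \eqref{bochner} and the inequality
\eqref{lower}.

\subsection{Local graphs}
Write $x=(z,y)\in\C^n\times\C^{N-n}$. A \emph{local graph} in $B$ is a holomorphic
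map
\[
F=(z,f):W\to B,
\]
where $W$ is a connected complex manifold and $z:W\to\C^n$ is locally biholomorphic.
We call it extremal if $F^*\omega_0$ is extremal. Although $z$ need not be injective,
the operators $\partial_i=\partial/\partial z^i$ are defined on all of $W$. We put
$f_i=\partial_if$ and $f_{ik}=\partial_i\partial_kf$, and obtain holomorphic maps
\[
\xi=(z,f,Df):W\to J=B\times\operatorname{Hom}(\C^n,\C^{N-n}),
\qquad D^2f=(f_{ik}):W\to E.
\]
Here $E$ is the space of bilinear maps $\C^n\times\C^n\to\C^{N-n}$, with the
Hermitian product
$\langle\tau,\tau'\rangle=\sum_{i,k}\tau_{ik}\cdot\overline{\tau'_{ik}}$.
A general point of $J$ is written $\eta=(z,y,T)$.

\section{Proof of the main theorem}\label{proof}

The proof rests on two lemmas, which are proved in Sections \ref{pf1} and \ref{pf2}.
It is essential that neither of them requires the origin of $J$ to lie in $\xi(W)$.

\begin{lem}\label{system}
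For every extremal local graph $F:W\to B$ there are an open neighborhood $\Omega$ of
$0$ in $J$ and a holomorphic map $P:\Omega\to E$ such that
\begin{equation}\label{pde}
D^2f=P(\xi)\quad\text{on }\xi^{-1}(\Omega).
\end{equation}
\end{lem}

\begin{lem}\label{extend}
For every local graph satisfying the conclusion of Lemma \ref{system} there is an
$r>0$ with the following property. If $p\in W$ and $|\xi(p)|<r$, then the germ of $F$
at $p$, regarded as a function of $z$, extends to a holomorphic map from the ball
$\{|z-z(p)|<2r\}$ into $B$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Put $\omega=\phi^*\omega_0$. By $(\star)$ the inclusion of $S$ lifts to $M$, so
$\omega$ is extremal on a nonempty open set. The tensor
$\bar\partial\nabla^{1,0}R(\omega)$ is real-analytic, so $\omega$ is extremal
everywhere.

Let $(p_k)$ be a Cauchy sequence in $M$. It is enough to find a convergent
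subsequence. Since $\phi$ does not increase distances, $\phi(p_k)$ converges to some
$o\in M_0$. Choose a chart $B$ at $o$ as in \eqref{bochner} and \eqref{lower}. The
Grassmannian of $n$-planes in $\C^N$ is compact. After passing to a subsequence and
making a unitary change of coordinates, we may therefore assume that
\begin{equation}\label{planes}
d\phi(T_{p_k}M)\longrightarrow\C^n\times\{0\}.
\end{equation}

Let $\varepsilon>0$ be such that $B$ contains the metric ball of radius $2\varepsilon$
about $o$. For large $k_0$, the metric ball $W_0\subset M$ of radius $\varepsilon$
about $p_{k_0}$ is mapped into $B$ and contains all but finitely many $p_k$. Write
$\phi=(z,f)$ on $W_0$, and let
\[
W=\{p\in W_0\mid (dz^1\wedge\dots\wedge dz^n)_p\ne0\}.
\]
By \eqref{planes}, $p_k\in W$ for large $k$, and $\xi(p_k)\to0$. The ball $W_0$ is
connected, hence so is $W$ by (B). Thus $\phi|_W$ is an extremal local graph. Let $r$
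be given by Lemmas \ref{system} and \ref{extend}. Fix a term $p=p_k\in W$ so far along
the sequence that
\[
|\xi(p)|<r\qquad\text{and}\qquad d(p,p_l)<r/2\quad\text{for all }l\ge k.
\]

Let $s$ be the local inverse of $z$ with $s(z(p))=p$. By Lemma \ref{extend},
$\phi\circ s$ extends to a holomorphic map $\tilde F:\{|z-z(p)|<2r\}\to B$, which is
necessarily of the form $\tilde F(z)=(z,\tilde f(z))$. By $(\star)$ we have
$\tilde F=\phi\circ\rho$ for a holomorphic map $\rho$ into $M$. The uniqueness in
$(\star)$, applied to a small ball about $z(p)$, gives $\rho=s$ there, so
$\rho(z(p))=p$. Since $\tilde F$ is an injective immersion, $\rho$ is an open
embedding, and \eqref{lower} gives
$\rho^*\omega=\tilde F^*\omega_0\ge\frac14\omega_{eucl}$. Hence any path which starts
at $p$ and leaves the compact set
\[
K=\rho\big(\{|z-z(p)|\le r\}\big)
\]
has length at least $r/2$. It follows that $p_l\in K$ for all $l\ge k$, and so a
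subsequence converges.
\end{proof}

\subsection{Proof of Lemma \ref{system}}\label{pf1}
We begin by freezing the antiholomorphic variable in the extremal equation.

\begin{lem}\label{abreu}
Let $\psi(z,\zeta)$ be holomorphic near $(z_0,\bar z_0)\in\C^n\times\C^n$, and suppose
that $\omega=\frac{\iu}{2}\pbp\,\psi(z,\bar z)$ is an extremal K\"ahler metric. Put
\[
u_j(z)=\psi_{\zeta^j}(z,\bar z_0),\qquad u_{jl}(z)=\psi_{\zeta^j\zeta^l}(z,\bar z_0).
\]
Then $u_1,\dots,u_n$ are holomorphic coordinates near $z_0$, and there are constants
$c_0,\dots,c_n$ such that
\begin{equation}\label{frozen}
\sum_{j,l}\frac{\partial^2u_{jl}}{\partial u_j\partial u_l}=c_0+\sum_jc_ju_j .
\end{equation}
\end{lem}

\begin{proof}
The matrix $g_{ij}=\psi_{z^i\zeta^j}$ is invertible near $(z_0,\bar z_0)$, so the $u_j$
are coordinates. Define $g^{ij}$ by $\sum_ig^{ij}g_{il}=\delta_{jl}$, and let
$V_j=\sum_ig^{ij}\,\partial/\partial z^i$. Then $V_j\psi_{\zeta^l}=\delta_{jl}$, so
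$V_j=\partial/\partial u_j$ on $\{\zeta=\bar z_0\}$. By the formula for the derivative
of a determinant,
\[
h:=\sum_lV_l\,\frac{\partial\log\det(g_{ij})}{\partial\zeta^l}
=\sum_{j,l}V_lV_j\,\psi_{\zeta^j\zeta^l}.
\]
Thus $h(z,\bar z_0)$ is the left side of \eqref{frozen}.

On $\{\zeta=\bar z\}$ we have $h=-\frac14R(\omega)$. As this is real, the functions
$V_jh$ restrict there to the complex conjugates of the components of
$\nabla^{1,0}R(\omega)$, up to a constant factor. Extremality therefore says that
$\partial(V_jh)/\partial z^k=0$ on $\{\zeta=\bar z\}$ for all $j,k$. By (A) this holds
identically. Setting $\zeta=\bar z_0$, we find that the derivatives of $h(z,\bar z_0)$
with respect to the $u_j$ are constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{system}]
We claim that for each $q\in W$ there are holomorphic maps $\ell_q:J\to E^*$ and
$\kappa_q:J\to\C$ such that
\begin{equation}\label{linear}
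\ell_q(\xi)\,D^2f=\kappa_q(\xi)\quad\text{on }W,
\qquad\qquad \ell_q(0)=\langle\,\cdot\,,D^2f(q)\rangle .
\end{equation}

To prove this, use $z$ as a coordinate near $q$, and apply Lemma \ref{abreu} with
$z_0=z(q)$ and $\psi(z,\zeta)=\Phi\big(F(z),\overline{F(\bar\zeta)}\big)$. By the chain
rule, with $g_{ij}=\partial_iu_j$, equation \eqref{frozen} reads
\begin{equation}\label{chain}
\sum_{i,j,k,l}g^{ij}g^{kl}\Big(\partial_i\partial_ku_{jl}
-\sum_{a,b}g^{ab}\,\partial_au_{jl}\;\partial_i\partial_ku_b\Big)=c_0+\sum_jc_ju_j .
\end{equation}
Here $u_j=U_j\circ F$ and $u_{jl}=U_{jl}\circ F$, where $U_j(x)$ and $U_{jl}(x)$ are the
first and second $\zeta$-derivatives of $\Phi\big(x,\overline{F(\bar\zeta)}\big)$ at
$\zeta=\bar z_0$. These functions are holomorphic on the whole of $B$. By
\eqref{bochner}, their expansions at $x=(z,y)=0$ are
\begin{equation}\label{expansion}
U_j=z^j+y\cdot\overline{f_j(q)}+O(|x|^2),\qquad
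U_{jl}=y\cdot\overline{f_{jl}(q)}+O(|x|^2).
\end{equation}

Consider the vector fields
$L_i=\partial/\partial z^i+\sum_\alpha T^\alpha_i\,\partial/\partial y^\alpha$ on $J$.
For any holomorphic function $U$ on $B$, viewed as a function on $J$, we have
\[
\partial_i(U\circ F)=(L_iU)(\xi),\qquad
\partial_i\partial_k(U\circ F)=(L_iL_kU)(\xi)+(\partial_yU)(\xi)\cdot f_{ik}.
\]
In particular $g_{ij}=G_{ij}(\xi)$, where $G_{ij}=L_iU_j$. Substitute these expressions
in \eqref{chain} and multiply by $(\det G)^3$, which clears all denominators. Moving
the terms without $D^2f$ to the right side, we get an equation
$\ell_q(\xi)D^2f=\kappa_q(\xi)$, where $\ell_q$ and $\kappa_q$ are holomorphic on $J$ and
\[
\ell_q\,\tau=(\det G)^3\sum_{i,j,k,l}G^{ij}G^{kl}
\Big(\partial_yU_{jl}-\sum_{a,b}G^{ab}\,(L_aU_{jl})\,\partial_yU_b\Big)\cdot\tau_{ik}.
\]
This equation holds near $q$, hence on the connected manifold $W$. At $0\in J$,
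\eqref{expansion} gives $G_{ij}=\delta_{ij}$, $L_aU_{jl}=0$ and
$\partial_yU_{jl}=\overline{f_{jl}(q)}$. Therefore
$\ell_q(0)\tau=\langle\tau,D^2f(q)\rangle$, and the claim is proved.

Now choose $q_1,\dots,q_m\in W$ such that the vectors $e_\mu=D^2f(q_\mu)$ form a basis
of the linear span of $D^2f(W)$ in $E$. (If the span is zero, take $P=0$.) Write
$D^2f=\sum_\nu\lambda_\nu e_\nu$ with functions $\lambda_\nu$ on $W$. By \eqref{linear},
\[
\sum_\nu\Gamma_{\mu\nu}(\xi)\,\lambda_\nu=\kappa_{q_\mu}(\xi),
\qquad\text{where }\ \Gamma_{\mu\nu}(\eta)=\ell_{q_\mu}(\eta)\,e_\nu .
\]
The matrix $\Gamma(0)=(\langle e_\nu,e_\mu\rangle)$ is the Gram matrix of linearly
independent vectors, so $\Omega=\{\det\Gamma\ne0\}$ is an open neighborhood of $0$ in
$J$. Then \eqref{pde} holds with
$P=\sum_{\mu,\nu}(\Gamma^{-1})_{\nu\mu}\,\kappa_{q_\mu}\,e_\nu$.
\end{proof}

\subsection{Proof of Lemma \ref{extend}}\label{pf2}
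For a parameter $v\in\C^n$, consider the following initial value problem for a curve
$\eta(t)=(z(t),y(t),T(t))$ in $\Omega$:
\begin{equation}\label{ode}
z'=v,\qquad y'=Tv,\qquad T'=P(\eta)(v,\,\cdot\,),\qquad \eta(0)=\eta_0 .
\end{equation}
For $(\eta_0,v)=(0,0)$ the solution is constant. By (C) there is an $r>0$ such that,
for $|\eta_0|<r$ and $|v|<2r$, the solution exists in $\Omega$ for $0\le t\le1$, and
$\Theta(\eta_0,v)=(z(1),y(1))\in B$ is holomorphic in $(\eta_0,v)$.

Suppose that $|\xi(p)|<r$, and regard $F$ and $\xi$ near $p$ as functions of $z$. For
small $v$, \eqref{pde} shows that $t\mapsto\xi(z(p)+tv)$ solves \eqref{ode} with
$\eta_0=\xi(p)$. By uniqueness of solutions, $F(z(p)+v)=\Theta(\xi(p),v)$ for small $v$.
Hence $z\mapsto\Theta(\xi(p),z-z(p))$ is the required extension. \qed

\subsection{A remark on the hypothesis}
Li deduces Theorem \ref{main} from a statement about leaf pairs of $\CP^N$ whose scalar
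curvature is the pullback of a function $[w]\mapsto w^*Aw/|w|^2$ with $A$ Hermitian
(\cite[Theorem 4.4]{Li23}). The proof above gives this statement as well. More
generally, let $(M,\phi)$ be a leaf pair of a complete real-analytic K\"ahler manifold
$(M_0,\omega_0)$, and suppose that $R(\phi^*\omega_0)=\chi\circ\phi$ for a real-analytic
function $\chi$ on $M_0$. Then $\phi^*\omega_0$ is complete.

Indeed, choose $B$ so small that $\chi(x)=\tilde\chi(x,\bar x)$ with $\tilde\chi$
holomorphic on $B\times B$. By (A), the function $h$ in the proof of Lemma \ref{abreu}
equals $-\frac14\tilde\chi\big(F(z),\overline{F(\bar\zeta)}\big)$. So \eqref{chain} holds
with right side $-\frac14\tilde\chi\big(F,\overline{F(q)}\big)$. This is again the
composition of $F$ with a holomorphic function on $B$, which is the only property of
the right side that was used.

\end{document}
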